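# Subgame-Perfect Equilibria for Games with Combined Qualitative and Quantitative Objectives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rational verification asks how a multi-agent system can behave when its agents act in equilibrium. We consider concurrent games in which each agent wants first to satisfy a goal in Linear Temporal Logic (LTL), and then to maximise a mean-payoff. Earlier work on these games dealt with Nash equilibria, which may rest on threats that no agent would carry out. We treat subgame-perfect equilibria, which exclude such threats. Our main result is that their existence is decidable, and complete for *nondeterministic* doubly exponential time. This holds for exact and for $\epsilon$-equilibria, and for finite-state as well as arbitrary strategies. Hence, unless N2ExpTime = 2ExpTime, combining the two kinds of objective makes rational verification harder than it is for either kind alone, and harder than LTL synthesis.

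## 1 Introduction

A system of self-interested agents can be modelled as a game on a finite graph. The behaviours that matter are then those that arise in equilibrium. Rational synthesis and rational verification ask whether some, or every, equilibrium satisfies a temporal specification [15, 19, 27].

Agents usually have both a task to complete and a reward to collect. Gutierrez, Murano, Perelli, Rubin, Steeples and Wooldridge [18] captured this with $\mathsf{Lex}(\mathsf{LTL},\mathsf{mp})$ games, where an LTL goal takes priority over a mean-payoff. They showed that the existence of a finite-state strict $\epsilon$ Nash equilibrium is 2ExpTime-complete. They also asked about non-strict equilibria, infinite-state strategies, and constraints that place the mean-payoffs in given intervals.

A Nash equilibrium deters deviations by punishments, and nothing requires the punishers to be rational. The standard remedy is *subgame perfection*, which demands an equilibrium after every history. It is much harder to analyse, since punishments must themselves be supported by further punishments. For mean-payoff objectives alone, decidability was established only in 2021, for turn-based games [6]. To our knowledge, no algorithm was known when they are combined with temporal goals.

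One might expect the combined problem to be 2ExpTime-complete. This is the complexity of subgame perfection with LTL goals [15, 19], of zero-sum synthesis for LTL with mean-payoff [3], and of the Nash problem of [18]. We show that the complexity is higher, unless N2ExpTime collapses to 2ExpTime.

**Contributions.** We prove that the existence of a subgame-perfect $\epsilon$-equilibrium in a concurrent $\mathsf{Lex}(\mathsf{LTL},\mathsf{mp})$ game is N2ExpTime-complete. The equilibria are non-strict, $\epsilon=0$ is allowed, and the outcome may be constrained by an LTL formula and by intervals. The result holds for arbitrary strategies and for finite-state strategies.

For the upper bound, we show that the problem is in NP when goals are parity conditions. This contains the NP bounds for turn-based parity games [7] and turn-based mean-payoff games [8]. It extends them to combined objectives, concurrent moves and finite-state equilibria.

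The lower bound holds on one fixed turn-based arena with five agents. Three of them care only about mean-payoffs, and two only about LTL goals. The two qualitative agents lay out a doubly exponential system of inequalities between the punishments of the other three. A single real number in this system encodes a doubly exponentially long nondeterministic guess.

The paper is organised as follows.

- Section 2 defines the games and the decision problems.
- Section 3 proves the upper and lower bounds.
- Section 4 compares the results and techniques with earlier work.
- Section 5 concludes with open questions.

## 2 Game Structures

We use LTL with its usual syntax and semantics, and write $\mathsf X,\mathsf U,\mathsf F,\mathsf G$ for the temporal operators. N2ExpTime is the class of problems solvable in nondeterministic time $2^{2^{\mathrm{poly}}}$.

**Arenas and Lexicographic Games.** An *arena* has finite sets $\mathrm{Ag}$ of agents and $\mathrm{St}$ of states, and an initial state $\iota$. At each state, each agent has a finite non-empty set of available actions. A *decision* $\delta$ at $s$ selects one action for each agent and leads to a state $\tau(s,\delta)$. The function $\tau$ is given as a table. The arena is *turn-based* if at each state at most one agent has a choice.

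A $\mathsf{Lex}(\mathsf{LTL},\mathsf{mp})$ *game* is an arena whose states are labelled with atomic propositions, together with a weight function $\kappa_a:\mathrm{St}\to\mathbb Q$ and an LTL goal $\gamma_a$ for each agent $a$. Numbers are written in binary.

**Executions and Payoffs.** A *step* is a pair $e=(s,\delta)$, leading from $s$ to $\tau(s,\delta)$. It has the label and the weights of $s$. A *path* is a sequence of consecutive steps. A *history* is a finite path from $\iota$, and an *execution* is an infinite one. For an execution $\pi=e_0e_1\cdots$, let $\mathsf{sat}_a(\pi)$ be $\top$ if $\pi\models\gamma_a$ and $\bot$ otherwise, and let

$$\mathsf{mp}_a(\pi)=\liminf_{k\to\infty}\frac1k\sum_{j<k}\kappa_a(e_j),\qquad \mathsf{pay}_a(\pi)=(\mathsf{sat}_a(\pi),\mathsf{mp}_a(\pi)).$$

Payoffs are ordered lexicographically by $\preceq$, with $\bot$ below $\top$. We write $(\beta,x)+\epsilon$ for $(\beta,x+\epsilon)$.

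**Strategies.** A *strategy* maps each history to an available action. It is *finite-state* if it is computed by a finite automaton that reads the decisions. For a profile $\sigma$ and a history $h$, the *continuation* $\pi(\sigma,h)$ is the execution that extends $h$ and then follows $\sigma$. The *outcome* of $\sigma$ is the continuation of the empty history.

**Subgame-Perfect $\epsilon$-Equilibria.** Let $\epsilon\ge0$. A profile $\sigma$ is an *$\epsilon$-SPE* if, for every history $h$, agent $a$ and strategy $\sigma'_a$,

$$\mathsf{pay}_a\big(\pi((\sigma_{-a},\sigma'_a),h)\big)\preceq \mathsf{pay}_a\big(\pi(\sigma,h)\big)+\epsilon .$$

It is *finite-state* if all its strategies are. As in [18], the deviations $\sigma'_a$ are unrestricted in both cases.

**Decision Problems.**

- $\mathsf{SPE}^\epsilon$-*existence*.
  *Given*: a game, a rational $\epsilon\geq0$, an LTL formula $\Phi$, and a closed interval $I_a$ with rational endpoints for each agent.
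  *Question*: is there an $\epsilon$-SPE whose outcome $\pi$ satisfies $\Phi$ and has $\mathsf{mp}_a(\pi)\in I_a$ for all $a$?
- $\mathsf{SPE}^\epsilon$-*emptiness*.
  *Given*: a game and a rational $\epsilon\geq0$.
  *Question*: is there an $\epsilon$-SPE?

The problems $\mathsf{FSPE}^\epsilon$-*existence* and $\mathsf{FSPE}^\epsilon$-*emptiness* ask for a finite-state $\epsilon$-SPE. Emptiness is a special case of existence.

The next example, adapted from Solan and Vieille [23], shows that equilibria may fail to exist. We use it again for the lower bound.

**Example 1.** Agents $0$ and $1$ have the goal $\mathsf{true}$. At the initial state $s^0$, agent $0$ either moves to $s^1$ or *leaves*. At $s^1$, agent $1$ either moves to $s^0$ or *stops*. Both states have weights $(1-\epsilon,\,4+2\epsilon)$. Stopping leads to a sink with weights $(3+\epsilon,\,3+\epsilon)$. Leaving leads, for good, into a part $H$ of the arena where all weights are at most $2$.

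If $H$ has an $\epsilon$-SPE that gives agent $0$ at most $1$, then the game has an $\epsilon$-SPE: cycle between $s^0$ and $s^1$, and use the equilibrium of $H$ after leaving.

Conversely, *in every $\epsilon$-SPE, some history that ends with leaving has a continuation that gives agent $0$ at most $1$.* Suppose not. Then no continuation cycles forever, since agent $0$ would rather leave. From $s^1$, agent $1$ can secure $3+\epsilon$, so every continuation from $s^1$ ends by stopping. Thus agent $0$ gets $3+\epsilon$ by moving to $s^1$, and he never leaves. But then agent $1$ gets $4+2\epsilon$ by never stopping, which is a gain of more than $\epsilon$.

## 3 $\mathsf{SPE}^\epsilon$-Existence and $\mathsf{SPE}^\epsilon$-Emptiness are N2ExpTime-complete

**Theorem 1.** *The existence and emptiness problems, for both $\mathsf{SPE}^\epsilon$ and $\mathsf{FSPE}^\epsilon$, are N2ExpTime-complete. For each fixed rational $\epsilon\ge0$, they are already hard on one fixed turn-based arena with five agents and fixed weights.*

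It follows that deciding whether *all* $\epsilon$-SPEs satisfy a given LTL formula is co-N2ExpTime-complete.

The upper bound takes four steps.

**Replace LTL by parity objectives.** Section 3.1 reduces the problem to a doubly exponentially larger game with parity goals.

**Two-agent zero-sum games.** Section 3.2 studies auxiliary finite games. It shows that winning needs few moves and depends only on the signs of cycles.

**Reduce equilibria to punishments.** Section 3.3 characterises equilibria by one threshold for each agent and state. Each threshold must be enforceable using only paths that respect all the thresholds.

**Reduce punishments to finite games.** Section 3.4 replaces these infinite paths by templates of polynomial size.

Section 3.5 combines the steps by linear programming, and Section 3.6 proves the lower bound. We treat arbitrary strategies (the *general case*) and finite-state strategies (the *finite-state case*) in parallel.

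### 3.1 Replacing LTL objectives by parity objectives

In a $\mathsf{Lex}(\mathsf{parity},\mathsf{mp})$ game, each goal is given by a priority function $\rho_a:\mathrm{St}\to\mathbb N$. It is satisfied if the largest priority seen infinitely often is even. The specification $\Phi$ is given in the same way.

**Theorem 2.** *For $\mathsf{Lex}(\mathsf{parity},\mathsf{mp})$ games, $\mathsf{SPE}^\epsilon$-existence and $\mathsf{FSPE}^\epsilon$-existence are in NP.*

This implies the upper bound of Theorem 1. An LTL formula can be translated into a deterministic parity automaton in doubly exponential time [20]. As in [18], take the product of the arena with the automata for $\Phi$ and all the $\gamma_a$. The product has doubly exponential size. A history is determined by its decisions, which are the same in both games. So the two games have the same strategies, finite-state strategies, payoffs and equilibria.

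Until the end of Section 3.5, fix a $\mathsf{Lex}(\mathsf{parity},\mathsf{mp})$ game with $n$ states, all reachable, and $m$ steps. After scaling all numbers, the weights are integers in $[-W,W]$. Payoffs are now defined for every infinite sequence of states, and do not depend on finite prefixes.

### 3.2 Two-Agent Zero-Sum Games

We use two known facts about finite turn-based games with priorities and rational weights.

**Fact 1** (Chatterjee and Doyen [10]). *Either the first player has a finite-memory strategy ensuring that the parity condition holds and the partial sums of weights are bounded below, or the second player has a memoryless strategy under which no play has both properties. Deciding which is in NP $\cap$ coNP.*

**Fact 2** (Chatterjee, Henzinger and Jurdziński [12]). *If, for every $\eta>0$, the first player can ensure the parity condition and mean-payoff at least $-\eta$, then she can ensure the parity condition and mean-payoff at least $0$.*

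A *round game* has finitely many states, and each state has finitely many *moves*. A move has a finite non-empty set of *exits*. An exit has a target state, a priority and a rational weight. In each round, Prover (she) picks a move and Challenger (he) picks one of its exits. A state without moves is given a dummy move, whose only exit is a self-loop of priority $0$ and weight $1$.

The *top* of a walk or set of exits is its largest priority. A round game has a type $\beta\in\{\bot,\top\}$. A closed walk is *bad* if

- $\beta=\top$, and it has even top **and** positive weight; or
- $\beta=\bot$, and it has even top **or** positive weight.

So a closed walk is bad exactly when repeating it forever gives a payoff above $(\beta,0)$.

A finite-memory strategy determines a finite graph on the reachable pairs of a state and a memory state. Its closed walks are called the closed walks of the strategy. Prover *wins* from $s$ if she has a finite-memory strategy from $s$ with no bad closed walk.

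We use two standard observations about a strongly connected set $I$ of edges. If $I$ contains a positive (negative) cycle, then by repeating it we obtain a positive (negative) closed walk with edge set $I$. If it contains none, then the partial sums of walks in $I$ are bounded above (below).

**Lemma 1.**

(a) *Exactly one of the following holds: Prover wins from $s$, or Challenger has a finite-memory strategy from $s$ all of whose closed walks are bad. Prover's strategy can be taken memoryless if $\beta=\top$, and Challenger's if $\beta=\bot$.*

(b) *Deciding whether Prover wins is in NP. The answer is unaffected by a change of weights that preserves the sign of every simple cycle.*

(c) *If Prover wins from $s$, she still wins after deleting all but at most $d+1$ moves at each state, where $d$ is the number of odd priorities.*

(d) *Let $\beta=\bot$. Suppose that, for every rational $\eta>0$, Prover wins when all weights are decreased by $\eta$. Then she has a strategy ensuring that the largest priority seen infinitely often is odd and that the limit superior of the average weight is at most $0$.*

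*Proof.* (a) Two finite-memory strategies produce an ultimately periodic play, whose period is a closed walk of both. So the alternatives exclude each other.

For $\beta=\bot$, apply Fact 1 with Prover as the first player, the weights negated and the priorities shifted by one.

For $\beta=\top$, scale the weights to integers and subtract $1/(N+1)$ from each, where $N$ is the number of states. Apply Fact 1 with Challenger as the first player. If he wins, all closed walks of his strategy are bad. Otherwise Prover has a memoryless strategy with no closed walk of even top and non-negative shifted weight. A bad closed walk would contain a positive simple cycle. This cycle stays positive after the shift, and repeating it gives a contradiction.

(b) Membership in NP follows from these reductions. By (a), the winner is determined by whether some memoryless strategy avoids certain closed walks.

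For $\beta=\top$, these are the walks with even top and positive weight. One exists iff some reachable strongly connected set of exits with even top contains a positive simple cycle.

For $\beta=\bot$, they are the walks with odd top and non-positive weight. One exists iff some reachable strongly connected set with odd top contains a negative simple cycle, or some reachable simple cycle has weight zero and odd top.

Both criteria depend only on signs.

(c) For $\beta=\top$, use (a). Let $\beta=\bot$. Delete moves as long as Prover still wins from $s$ and each state keeps a move. Suppose that a state $v$ is left with more than $d+1$ moves.

Prover wins from $v$, since otherwise her strategy would avoid $v$ and a further move could be deleted. For each move $\mu$ at $v$, she does not win from $v$ without $\mu$. Otherwise she could switch to such a strategy on first reaching $v$, and $\mu$ could be deleted. So in the game without $\mu$, Challenger has a memoryless strategy $\chi_\mu$ from $v$ whose closed walks are all bad.

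Let $p_\mu$ be the largest odd top of a closed walk of $\chi_\mu$ through $v$, or $-1$ if there is none. Every closed walk of $\chi_\mu$ through $v$ with top at most $p_\mu$ has non-negative weight. Otherwise, repeating it and appending a walk with top $p_\mu$ would give a closed walk that is not bad.

There are two moves $\mu\ne\mu'$ with $p_\mu=p_{\mu'}=:p$. Let Challenger follow $\chi_\mu$, except that whenever Prover plays $\mu$ he follows $\chi_{\mu'}$ until the next visit to $v$. A closed walk of this strategy that avoids $v$ is a closed walk of $\chi_\mu$ or $\chi_{\mu'}$, so it is bad. A closed walk through $v$ splits into pieces, each a closed walk through $v$ of $\chi_\mu$ or $\chi_{\mu'}$. If its top is odd, then this top is at most $p$. All pieces are then non-negative, and a piece with odd top is positive. So all closed walks are bad, contradicting (a).

(d) A winning strategy for the decreased weights ensures the odd parity condition and an upper average of at most $\eta$. Apply Fact 2 to the negated weights. ∎

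### 3.3 Reducing Equilibria to Punishments

For a step $e=(s,\delta)$, let $\mathrm{Dev}_a(e)$ be the set of states $\tau(s,\delta')$ where $\delta'$ differs from $\delta$ at most in the action of $a$. A *requirement* $\theta$ assigns a payoff $\theta_a(s)\in\{\bot,\top\}\times[-W,W]$ to each agent and state. An infinite path $\pi$ is *$\theta$-consistent* if

$$\theta_b(s')\preceq \mathsf{pay}_b(\pi)+\epsilon\quad\text{for all agents } b,\text{ steps } e\text{ of }\pi,\text{ and } s'\in\mathrm{Dev}_b(e).$$

The *punishment game against $a$* is played in rounds and builds an infinite sequence of states, the *result*. In each round, Prover proposes a $\theta$-consistent path $e_0e_1\cdots$ from the current state. Challenger has two options.

- He *accepts*. The states of the proposal are appended to the result, and the game ends.
- He picks a position $j$ and a state $s'\in\mathrm{Dev}_a(e_j)$. The source states of $e_0,\dots,e_j$ are appended, and the next round starts at $s'$.

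Prover *enforces* a payoff $t$ from $s$ if she has a strategy that always provides a proposal and under which every result gives $a$ at most $t$.

She enforces $t$ *finitely* if, in addition, the strategy has finitely many memory states. Each memory state must determine a proposal given as a lasso. The next memory state may depend only on the current one, the chosen position on the lasso, and $s'$.

**Proposition 1.** *Let $\pi$ be an execution.*

1. *If $\pi$ is the outcome of an $\epsilon$-SPE, then there is a requirement $\theta$ such that $\pi$ is $\theta$-consistent and Prover enforces $\theta_a(s)+\eta$ against $a$ from $s$, for all $a$, $s$ and $\eta>0$. If the $\epsilon$-SPE is finite-state, then $\theta$ can be taken rational and she enforces $\theta_a(s)$ finitely.*
2. *If $\pi$ is $\theta$-consistent and Prover enforces $\theta_a(s)$ against $a$ from $s$ for all $a$ and $s$, then $\pi$ is the outcome of an $\epsilon$-SPE. If $\pi$ is ultimately periodic and she enforces finitely, this $\epsilon$-SPE can be taken finite-state.*

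*Proof.* (1) Let $\sigma$ be the equilibrium. Let $\mathsf{best}_a(h)$ be the supremum of $\mathsf{pay}_a$ over the executions that extend $h$ and in which the other agents then follow $\sigma$. Let $\theta_a(s)$ be the infimum of $\mathsf{best}_a(h)$ over the histories $h$ ending in $s$. Both exist in $\{\bot,\top\}\times[-W,W]$.

Suppose that $\pi(\sigma,h)$ takes a step $e$ after $h$, and that $s'\in\mathrm{Dev}_b(e)$. Agent $b$ can produce a history $h'$ ending in $s'$, and

$$\theta_b(s')\preceq\mathsf{best}_b(h')\preceq\mathsf{best}_b(h)\preceq\mathsf{pay}_b(\pi(\sigma,h))+\epsilon .$$

So the part of every continuation after $h$ is $\theta$-consistent.

Choose $h$ ending in $s$ with $\mathsf{best}_a(h)\preceq\theta_a(s)+\eta$. Prover proposes the continuation after $h$, extends $h$ according to Challenger's choice, and repeats. In every result the agents other than $a$ follow $\sigma$, so its payoff is at most $\mathsf{best}_a(h)$.

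If $\sigma$ is finite-state, then $\mathsf{best}_a(h)$ depends only on the current state and memory, and its second component is the mean of a cycle in a finite graph. So the infimum is attained and rational, and Prover's strategy is finite.

(2) The agents follow a *current path*, initially $\pi$. After the first deviation they also keep track of a punished agent, a threshold $t$, and a play of one of Prover's strategies. Suppose that a deviation from the current path leads to $s'$.

- If only $a$ deviated, $a$ is already being punished, and $t\preceq\theta_a(s')$, then the deviation is treated as Challenger's choice.
- If only $a$ deviated and the first case does not apply, then the agents start the strategy that enforces $\theta_a(s')$ from $s'$, and set $t=\theta_a(s')$.
- If several agents deviated, then they do the same for a fixed agent $a$.

In each case, Prover's next proposal becomes the current path.

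Take any history, and let $\pi'$ be the rest of the current path, which is $\theta$-consistent. Suppose that $a$ alone deviates from now on, first to $s'$. From then on $a$ is punished with a threshold at most $\theta_a(s')$. Each restart strictly lowers the threshold, which has finitely many possible values. So the execution shares a suffix with a result of the last strategy started. It gives $a$ at most $\theta_a(s')\preceq\mathsf{pay}_a(\pi')+\epsilon$.

Under the finiteness assumptions, this profile is finite-state. ∎

### 3.4 Reducing Punishments to Round Games

Fix $\theta$, an agent $a$ and a threshold $t=(\beta,x)$ with $x\in[-W,W]$. For a finite path $w$, let $u_y(w)$ be the sum of $\kappa_a(e)-y$ over its steps. Put $U=2W+1$ and $L=3n^2+mn$.

The *record* of position $j$ in a path is the largest priority of $a$ at positions $0,\dots,j$. A *loop* is a non-empty factor $e_j\cdots e_{k-1}$ such that positions $j$ and $k$ have the same source state and the same record.

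Any factor can be *shortened* to fewer than $n^2$ steps by deleting disjoint loops. To do so, repeatedly jump to the last position with the same state and record, and keep the step taken there. The remaining steps keep their records.

**Templates.** A *template* is a tuple $T=(h,c,h',g)$ of finite paths of total length at most $L$ such that:

- $hch'g^\omega$ is a path, $c$ and $g$ are closed, and $g$ is non-empty;
- if $c$ is empty then so is $h'$;
- the record is constant on the positions of $c$, and on those of $g$.

The positions of $T$ are those of $hch'g$, and $T[i]$ is its prefix up to and including position $i$. Let $C(T)$ be the set of steps of $g$. The closed path $c$ will be repeated many times, and $C(T)$ is where the path ends up.

**Lemma 2.** *Let $\pi=e_0e_1\cdots$ be an infinite path and $z\in[-W,W+1]$. There is a template $T=(h,c,h',g)$ with the following properties.*

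(a) *$C(T)$ is the set of steps that occur infinitely often in $\pi$. Every position of $T$ has a* copy *in $\pi$, that is, a position with the same step and record. Positions of $g$ have infinitely many copies.*

(b) *If $\pi$ has a loop with $u_z<0$, then $c$ is non-empty and $u_z(c)<0$. Otherwise $c$ is empty and every prefix of $\pi$ has $u_z\ge-n^2U$, so that $\mathsf{mp}_a(\pi)\ge z$.*

(c) *Every position $i$ of $hc$ has a copy $j$ such that, for all $y\le z$, we have $u_y(T[i])\le u_y(e_0\cdots e_j)$, and all prefixes of $e_0\cdots e_j$ have $u_y\geq-n^2U$.*

(d) *Suppose that $\pi$ is ultimately periodic, $c$ is empty and $\mathsf{mp}_a(\pi)=z$. Then every cycle in $C(T)$ has $u_z=0$, and every position $i$ of $g$ has a copy $j$ with $u_z(T[i])\le u_z(e_0\cdots e_j)$.*

*Proof.* Call a loop negative if it has $u_z<0$. Suppose first that there is one. Take a negative loop $e_j\cdots e_{k-1}$ with $k$ minimal, and then with $j$ maximal. Shorten $e_0\cdots e_{j-1}$ to $h$. Let $c$ be $e_j$ followed by the shortening of $e_{j+1}\cdots e_{k-1}$. All deleted loops are non-negative, so $u_z(c)<0$.

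Choose $k'\geq k$ such that from position $k'$ on, the record is constant and only recurring steps occur. Shorten $e_k\cdots e_{k'-1}$ to $h'$. Let $g$ be a closed path of length at most $mn$ that starts at the source of $e_{k'}$ and uses exactly the recurring steps.

If there is no negative loop, choose $k'$ and $g$ in the same way and shorten $e_0\cdots e_{k'-1}$ to $h$.

This gives (a). A prefix that contains no negative loop shortens to fewer than $n^2$ steps without increasing $u_z$, which gives the lower bounds in (b) and (c). For the comparison in (c), let $j$ be the position from which $i$ originates. Then $T[i]$ arises from $e_0\cdots e_j$ by deleting loops with $u_y\ge u_z\ge0$.

For (d), every closed factor of the periodic part beyond $k'$ is a loop, so it is non-negative. Another loop completes it to a whole number of periods, of total weight zero. So it has weight zero. Hence there is a function $\varphi$ on states such that each step of $C(T)$ from $s$ to $s'$ has $u_z=\varphi(s')-\varphi(s)$. Thus all cycles in $C(T)$ have weight zero, and any copy $j\geq k'$ works. ∎

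**Valid templates.** A *flow* on a set of steps is a probability distribution $f$ on it such that, at each state, incoming and outgoing mass agree. It is *positive* if it has full support. Write $f(\kappa_b)=\sum_e f(e)\kappa_b(e)$. For a flow $f$ on $C(T)$, let

$$v_b(T,f)=(\mathsf{sat}_b(g^\omega),\,f(\kappa_b)).$$

From now on each template carries a flag that says whether it is *rising*. A rising template stands for a proposal that is acceptable only because it violates the goal of $a$. On it, $a$ may accumulate unbounded weight before deviating.

The template $T$ is *valid* with the flow $f$ if the following hold.

- **(V1)** $\theta_b(s')\preceq v_b(T,f)+\epsilon$ for all agents $b$, steps $e$ of $T$, and $s'\in\mathrm{Dev}_b(e)$.
- **(V2)** $v_a(T,f)\preceq t$. If $T$ is rising, then $\beta=\top$ and $\mathsf{sat}_a(g^\omega)=\bot$.
- **(V3), general case.** $T$ is rising iff $c$ is empty. Moreover $u_x(c)\le0$.
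- **(V3), finite-state case.** The flow $f$ is positive, and $u_x(c)<0$ unless $c$ is empty. If $T$ is not rising, then $f(\kappa_a)\le x$. If $T$ is not rising and $c$ is empty, then all cycles in $C(T)$ have $u_x=0$.

**The round game.** Let $Q$ be the set of rationals with denominator at most $nL$. In the finite-state case $x$ is rational, and we put $y=x$. In the general case, let $y\in(x,x+1]$ be a rational such that $(x,y]$ contains no element of $Q$. Let $K>nLU$ be an integer.

A set $\mathcal T$ of templates defines a round game $\Gamma(\mathcal T)$ of type $\beta$ on the states $\mathrm{St}$. The moves at $s$ are the templates in $\mathcal T$ that start at $s$. The exits of $T$ are the pairs $(i,s')$, where $i$ is a position of $T$, carrying a step $e$, and $s'\in\mathrm{Dev}_a(e)$. Such an exit has target $s'$, its priority is the record of $i$, and its weight is $u_y(T[i])$. We make three corrections.

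- The exit is *late* if $c$ is non-empty and $i$ lies in $h'g$. Its weight is then decreased by $K$.
- The exit is *boosted* if $T$ is rising and $i$ lies in $g$. Its weight is then increased by $(n+1)K$.
- In the general case with $\beta=\top$, late exits receive a new odd priority that is larger than all others.

A simple cycle has at most $n$ exits. So it is positive if it has a boosted exit, and negative if it has a late exit but no boosted one. If it has neither, its sign is that of $\mu-y$, where $\mu\in Q$ is the mean of $\kappa_a$ over the steps it represents. Lemma 1(b) now gives:

> **(∗)** The winner of $\Gamma(\mathcal T)$ does not depend on the choice of $K$ or $y$. It depends on $x$ only through the comparisons of $x$ with the elements of $Q$.

**Proposition 2.** *Let $\mathcal T$ be the set of all templates that are valid with some flow. In the general case, suppose that Prover enforces $t+\eta$ from $s$ for all $\eta>0$. In the finite-state case, suppose that she enforces $t$ finitely from $s$. Then she wins $\Gamma(\mathcal T)$ from $s$.*

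*Proof. Finite-state case.* For each reachable memory state, apply Lemma 2 with $z=x$ to its proposal $\pi$. Let $f$ give the frequencies of the steps in $\pi$, and declare the template rising iff $\mathsf{mp}_a(\pi)>x$. The path $\pi$ is $\theta$-consistent, and $\mathsf{pay}_a(\pi)\preceq t$ because Challenger may accept. With Lemma 2(b) and (d), this shows that the template is valid.

We match each exit $(i,s')$ with a choice $(j,s')$ of Challenger, where $j$ is a copy of $i$ and $u_x(e_0\cdots e_j)$ is at least the weight of the exit.

- For exits that are neither late nor boosted, use Lemma 2(c) and (d).
- For the finitely many late exits that are not boosted, fix any copies and then take $K$ large. This is allowed by (∗).
- For boosted exits, take $j$ large. This works because $\mathsf{mp}_a(\pi)>x$.

Prover plays these templates in $\Gamma(\mathcal T)$ and updates her memory according to the matched choices. A bad closed walk, repeated forever, would give a result whose period has the same top and at least the same weight. Its payoff would exceed $t$. So she wins.

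*General case.* Choose $x<x+\eta<y<z\leq x+1$ such that $(x,z]$ contains no element of $Q$. There are finitely many templates, and for each of them the flows satisfying (V1) form a compact set. So we may take $\eta$ small enough that, whenever some flow satisfies (V1) and $v_a\preceq t+\eta$, some flow satisfies (V1) and $v_a\preceq t$.

Fix a strategy that enforces $t+\eta$. For each of its proposals $\pi$, let $T(\pi)$ be given by Lemma 2 for $z$, and declare it rising iff $c$ is empty. We check that $T(\pi)$ is valid.

Take prefixes of $\pi$ along which the average of $\kappa_a$ tends to $\mathsf{mp}_a(\pi)$ and the step frequencies converge. The limit is a flow $f$ with $f(\kappa_a)=\mathsf{mp}_a(\pi)$ and $f(\kappa_b)\ge\mathsf{mp}_b(\pi)$ for all $b$. So (V1) holds and $v_a\preceq t+\eta$. If $c$ is empty, then $\mathsf{mp}_a(\pi)\ge z>x+\eta$, which forces $\beta=\top$ and $\mathsf{sat}_a(\pi)=\bot$. Otherwise the mean of $c$ lies in $Q$ and is below $z$, so it is at most $x$. By the choice of $\eta$, we have $T(\pi)\in\mathcal T$.

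Suppose that Prover does not win $\Gamma(\mathcal T)$, and let $\chi$ be Challenger's strategy from Lemma 1(a). In the punishment game, he answers a proposal $\pi$ as follows. He asks $\chi$ for an exit $(i,s')$ of $T(\pi)$, and picks $s'$ and a copy $j$ of $i$. If the exit is not late, he picks $j$ so that $u_y(e_0\cdots e_j)$ is at least the weight of the exit and all prefixes have $u_y\ge-n^2U$. This is possible by Lemma 2(c) or, for boosted exits, by Lemma 2(b) and $z>y$.

The result $\varpi$ satisfies $\mathsf{pay}_a(\varpi)\preceq t+\eta$. Let $I$ be the strongly connected set of edges of the graph of $\chi$ that are used infinitely often. We claim that $I$ contains no late exit and no negative cycle.

- If $\beta=\top$, then all closed walks in $I$ are positive and have even top. A late exit has the largest priority, which is odd, so there is none in $I$. Note that $\mathsf{sat}_a(\varpi)=\top$ in this case.
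- If $\beta=\bot$, then $\mathsf{sat}_a(\varpi)=\bot$, so $I$ has odd top. A negative cycle would yield a closed walk that is not bad. Since $\chi$ is memoryless and no exit is boosted, a late exit in $I$ would lie on a negative simple cycle.

So the partial sums of the play in $\Gamma(\mathcal T)$ are bounded below, and hence so are the partial sums of $u_y$ along $\varpi$. Thus $\mathsf{mp}_a(\varpi)\ge y>x+\eta$. For either value of $\beta$, this contradicts $\mathsf{pay}_a(\varpi)\preceq t+\eta$. ∎

**Proposition 3.** *Let $x$ be rational, and let $\mathcal T$ consist of templates that are valid with rational flows. If Prover wins $\Gamma(\mathcal T)$ from $s$, then she enforces $t$ from $s$. In the finite-state case she does so finitely.*

*Proof.* Let $T=(h,c,h',g)$ be valid with $f$, and let $D$ be a common denominator of $f$. By Euler's theorem, the following closed paths from the first state of $g$ exist.

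- In the finite-state case, $w$ uses each step $e$ exactly $Df(e)$ times. Put $\xi=w^\omega$.
- In the general case, $w_k$ uses each step $e$ exactly $kDf(e)$ times more than $g$ does. Put $\xi=w_1w_2\cdots$.

In both cases $\xi$ uses exactly the steps of $C(T)$, each infinitely often, with limit frequencies $f$. So, for every $N\ge1$, the path $hc^Nh'\xi$ gives each agent $b$ the payoff $v_b(T,f)$. By (V1) and (V2), it is $\theta$-consistent and gives $a$ at most $t$.

Prover follows a strategy for $\Gamma(\mathcal T)$, and proposes this path whenever the strategy plays $T$. She reads a choice $(j,s')$ of Challenger as the exit $(i,s')$, where $i$ is the position of $T$ from which $j$ originates. If $j$ lies in $\xi$, then $i$ is a fixed position of $g$ with the same step. The records of $i$ and $j$ agree.

The *real weight* of the round is the $u_x$-weight of the proposal up to position $j$. If the exit is neither late nor boosted, then by (V3) the real weight is at most $u_x(T[i])$. The number $N$ is chosen as follows.

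- In the finite-state case, $N$ depends only on $T$. It is so large that, for late exits that are not boosted, the real weight is at most the weight in $\Gamma(\mathcal T)$. This is possible because $u_x(c)<0$, and $u_x(w)\le0$ when $T$ is not rising. The resulting strategy is finite.
- In the general case, in round $k$ and if $c$ is non-empty, $N$ is so large that the average of $\kappa_a$ over the result up to the end of $c^N$ is at most $x+1/k$. This is possible because $u_x(c)\le0$. Hence, if infinitely many exits are late, the result has $\mathsf{mp}_a\le x$.

If Challenger ever accepts, the payoff is at most $t$. Suppose that he never does, and let $\varpi$ be the result.

*Case $\beta=\top$.* Prover uses a memoryless winning strategy. We may assume that $\mathsf{sat}_a(\varpi)=\top$ and, in the general case, that only finitely many exits are late. Then the set $I$ of exits used infinitely often has even top. So it contains no positive cycle, and hence no boosted exit. In the general case, the simple cycles of $I$ have means in $Q$ that are at most $y$, and hence at most $x$. In both cases the cumulative real weight at the ends of rounds is bounded above, so $\mathsf{mp}_a(\varpi)\le x$.

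*Case $\beta=\bot$.* No exit is boosted. In the finite-state case, a winning strategy ensures that $\mathsf{sat}_a(\varpi)=\bot$ and that the partial sums are bounded above. So $\mathsf{pay}_a(\varpi)\preceq t$.

In the general case, let $\Gamma_x$ be the same round game with $u_x$ in place of $u_y$. By (∗), Prover wins $\Gamma(\mathcal T)$ for $y$ arbitrarily close to $x$. So she wins $\Gamma_x$ with all weights decreased by any $\eta>0$. She uses the strategy that Lemma 1(d) provides for $\Gamma_x$. Then $\mathsf{sat}_a(\varpi)=\bot$. If infinitely many exits are late, we are done. Otherwise the real weight of the first $k$ rounds is at most $o(k)$. These rounds contain at least $k$ steps, so $\mathsf{mp}_a(\varpi)\le x$. ∎

### 3.5 Putting the Steps Together

We first describe the outcome by a small object. An *outcome witness* consists of a path $h$ from $\iota$ of length less than $n$, a non-empty closed path $g$ at its end of length at most $mn$, numbers $z_b\in I_b$, and a flow $f^a$ on the steps of $g$ for each agent $a$. We require:

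- $g^\omega$ satisfies $\Phi$;
- $f^a(\kappa_b)\ge z_b$ and $f^a(\kappa_a)=z_a$ for all $a$ and $b$;
- $\theta_b(s')\preceq(\mathsf{sat}_b(g^\omega),z_b)+\epsilon$ for all agents $b$, steps $e$ of $hg$, and $s'\in\mathrm{Dev}_b(e)$;
- in the finite-state case, the flows $f^a$ are all equal and positive.

Let $\pi$ be a $\theta$-consistent execution that satisfies $\Phi$ and the interval constraints, and is ultimately periodic in the finite-state case. It yields an outcome witness. Let $g$ cover its recurring steps, let $h$ be a simple path of its steps, and put $z_b=\mathsf{mp}_b(\pi)$. Let $f^a$ be a limit of step frequencies along which the average of $\kappa_a$ tends to $z_a$.

Conversely, a witness with rational flows yields such an execution. In the finite-state case, take $hw^\omega$ with $w$ as in Proposition 3. In the general case, play $h$ and then phases $k=1,2,\dots$, assigned to the agents cyclically. In a phase of agent $a$, repeat the path $w_k$ for $f^a$. Repeat it so often that the past, together with one pass of the next phase's path, is at most a fraction $1/k$ of the length of the phase. All running averages of $\kappa_b$ are then at least $z_b-o(1)$, and they tend to $z_b$ at the ends of the phases of $b$.

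*Proof of Theorem 2.* A *certificate* consists of

- a requirement $\theta$ and an outcome witness for it;
- for each $a$ and $s$, a set of templates with flows, valid for the threshold $\theta_a(s)$, with which Prover wins the round game from $s$. The set has at most $n+1$ templates starting at each state.

If the instance is positive, a certificate exists by Proposition 1(1), Proposition 2 and Lemma 1(c). If a rational certificate exists, the instance is positive by Proposition 3 and Proposition 1(2).

It remains to bound the numbers. Take a certificate, and fix its paths, its flags and the Boolean components of $\theta$. For each real component $x$ of $\theta$, fix also its position in $Q$: either it equals a given element, or it lies strictly between two given consecutive elements. By (∗), this fixes the winners of all the round games. It also fixes the condition on the cycles of $C(T)$ in (V3).

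All remaining conditions are strict or non-strict linear inequalities in the real components of $\theta$, the numbers $z_b$ and the flows. There are polynomially many, with rational coefficients of polynomial size. A solvable system of this kind has a rational solution of polynomial size [22].

So we can guess a rational certificate of polynomial size. Validity can be checked in polynomial time, and the round games in NP by Lemma 1(b). ∎

### 3.6 The Lower Bound

We first show that a succinct system of monotone inequalities can express a doubly exponential guess. We then realise the system as a game.

**Numerical machines.** A *numerical machine* $M$ is a one-tape Turing machine on $2^\ell$ cells, with $\ell$ given in unary. The first and last cells hold end markers and are never visited. Two transition tables give each configuration $q$ two successors, $q^1$ and $q^2$. The control state determines a *mode* $F_q$, which is one of the monotone functions

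$$\min(v_1,v_2),\quad \max(v_1,v_2),\quad \tfrac{v_1+v_2}{2},\quad 2v_1,\quad v_1+1,\quad v_1-1,\quad 0,\quad \max(v_1,-1).$$

The initial configuration $q_0$ has a blank tape and the mode $\max(v_1,-1)$. We consider only configurations reachable from $q_0$, and require that every infinite sequence of successors returns to $q_0$. For $y\in[-1,1]$ we can then define

$$V_{q_0}(y)=y,\qquad V_q(y)=F_q\big(V_{q^1}(y),V_{q^2}(y)\big)\quad(q\ne q_0).$$

We also require that all these values lie in $[-2,2]$. The machine is *feasible* if $V_{q_0^1}(y)\le y$ for some $y\in[-1,1]$. The functions $V_q$ are piecewise linear with rational pieces, so such a $y$ can be taken rational.

**Lemma 3.** *Every language in N2ExpTime reduces in polynomial time to feasibility of numerical machines.*

*Proof.* By the Cook–Levin construction, an input word determines a 3-CNF formula $\psi$ that is satisfiable iff the word is in the language. It has variables $X_0,\dots,X_{N-1}$ and $N$ clauses, where $N$ is doubly exponential. Each clause can be computed from its index in exponential space.

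Let $\Lambda(y)=2|y|-1$, which maps $[-1,1]$ to itself, and put $r_k=4^{-k}\Lambda^k(y)$. We build a circuit with input $y$ whose gates are modes. It represents a number $r$ by the two values $y+r$ and $y-r$, so that no negation is needed. Define

$$P_0^\pm=y\pm1,\qquad P_{k+1}^\pm=\tfrac12(P_k^\pm+y),\qquad R_0^+=2y,\qquad R_0^-=0,$$

$$R_{k+1}^+=\tfrac12\big(\max(R_k^+,R_k^-)+P_{2k+1}^-\big),\qquad R_{k+1}^-=\tfrac12\big(\min(R_k^+,R_k^-)+P_{2k+1}^+\big).$$

Then $P_k^\pm=y\pm2^{-k}$. Since $r_{k+1}=\frac12(|r_k|-2^{-2k-1})$, induction gives $R_k^\pm=y\pm r_k$.

Give the literal $X_k$ the value $r_k$, and $\neg X_k$ the value $-r_k$. Let $S(y)$ be the minimum, over the clauses, of the largest value of a literal in the clause. Then $y-S(y)$ is a maximum of minima of gates $R_k^\pm$. Averaging it with $P_{2N}^+$ gives the output

$$\mathsf{out}(y)=y+\tfrac12\big(2^{-2N}-S(y)\big).$$

All gates take values in $[-2,2]$, and $\mathsf{out}(y)\le y$ iff $S(y)\ge2^{-2N}$.

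If this holds for some $y$, then making $X_k$ true iff $r_k>0$ satisfies $\psi$.

Conversely, take a satisfying assignment. Put $y_N=0$ and $y_k=\pm(1+y_{k+1})/2$, with the positive sign iff $X_k$ is true. Then $\Lambda(y_k)=y_{k+1}$. By downward induction, $2^{-(N-k)}\le|y_k|\le1-2^{-(N-k)}$ for $k<N$. For $y=y_0$, every true literal therefore has value at least $2^{-N-k}\ge2^{-2N}$.

Gates have names of exponential length, and their modes and inputs are computable in exponential space. The machine starts by writing the name of the output gate. With a name on its tape, it enters a control state that has the mode of that gate. The two transitions from this state start computing the names of the two inputs. Unused inputs are set to $y$. When the input is $y$, the machine erases its tape and re-enters $q_0$. All other steps have the mode $\max$ and two equal successors. Thus $V_{q_0^1}=\mathsf{out}$, and the machine is feasible iff $\psi$ is satisfiable. ∎

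**The arena.** Fix $\epsilon$. Let $\mathcal F$ be the set of modes, with $\min$ replaced by the two projections $v_1$ and $v_2$. A function $F\in\mathcal F$ is *admissible* for a mode if it equals the mode, or if it is a projection and the mode is $\min$. So a mode is the pointwise minimum of its admissible functions. Every $F\in\mathcal F$ is convex, and

$$P_F=\{z\in[-2,2]^3: z_0\ge F(z_1,z_2)\}$$

is a rational polytope.

The agents $0,1,2$, numbered modulo $3$, have the goal $\mathsf{true}$. Two further agents, the *referees*, have weight $0$ everywhere. The arena is that of Example 1, with the following part $H$. Agent $2$ has weight $0$ outside $H$.

Play in $H$ proceeds in *levels*. In each level, one agent $o\in\{0,1,2\}$ is the *reader*, one referee is the *writer*, and the other is the *checker*. In the first level the reader is $0$ and the writer is a fixed referee. A level runs as follows.

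1. From a *start* state, the writer produces a word over $\{0,1,\#\}$, one letter per move. He may end it by *declaring* a function $F\in\mathcal F$.
2. The checker either lets the level continue or *accuses*. After an accusation he produces an infinite sequence of bits, the *pointer*, and nothing else happens.
3. The writer either *retires* to a sink or picks a vertex $z$ of $P_F$. In the latter case, play passes through three states $z^1,z^2,z^3$. Each gives the weights $z_0,\ z_1-\epsilon,\ z_2-\epsilon$ to the agents $o,\ o+1,\ o+2$.
   - At $z^i$, for $i=1,2$, agent $o+i$ may *escape*. This starts a new level, in which he is the reader and the referees exchange roles.
   - At $z^3$, the writer again retires or picks a vertex.

The states $z^1,z^2,z^3$, over all vertices $z$, form the *hub* of the level. All other states of $H$ give weight $2$ to the agents $0,1,2$.

A state stores only the roles, the current stage and letter, $F$, $z$, and the index $i$ of the escape that started the level. Its label reveals this information. So the arena and weights do not depend on $M$.

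**The goals.** A configuration is encoded as a sequence of $2^\ell$ blocks. Block $j$ consists of $\#$, the $\ell$-bit address $j$, and a binary code of fixed length for cell $j$. The scanned cell also holds the control state.

The configuration *due* in the first level is $q_0$. A level is *correct* if its word encodes the configuration $q$ that is due and the declared function is admissible for $F_q$. After escape $i$ from a correct level, $q^i$ is due.

An accusation is *justified* if one of the following holds for the last level.

1. Its word is not a sequence of blocks with addresses $0,\dots,2^\ell-1$, valid codes, and end markers in the first and last blocks.
2. It is the first level, and some cell differs from that of $q_0$.
3. Some cell holds a control state for whose mode the declared function is not admissible.
4. It was started by escape $i$, and the first $\ell$ bits of the pointer form an interior address $j$. Moreover, cell $j$ is not what transition table $i$ produces from cells $j-1,j,j+1$ of the previous word.

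These conditions are expressed by an LTL formula $\mathsf{Just}$ of size polynomial in $M$, in the standard way [21, 26]. Conditions 1–3 concern single or adjacent blocks, and need only polynomially many nested $\mathsf X$. A position lies in the last level or the previous one if it is followed by no start state or exactly one, respectively. A block has the address given by the pointer iff its first position satisfies

$$\bigwedge_{k=1}^{\ell}\Big(\mathsf X^k\,\mathsf{one}\leftrightarrow\mathsf F(\mathsf{accuse}\wedge\mathsf X^k\,\mathsf{one})\Big).$$

Here $\mathsf{one}$ marks the bit $1$, and $\mathsf{accuse}$ marks the state just before the pointer. Condition 4 is then a disjunction over $i$ and the triples of cell contents. By construction:

> **(∗∗)** If all earlier levels are correct, the checker can make a justified accusation iff the current level is not correct.

Each referee has the goal: *there is a last level and I am its writer, or the play contains a justified accusation.* In LTL this is $\mathsf F(\mathsf{start}_r\wedge\mathsf{XG}\neg\mathsf{start})\vee\mathsf{Just}$, where $\mathsf{start}_r$ marks the start states with writer $r$.

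**Proposition 4.** *If $M$ is feasible, the game has a finite-state $\epsilon$-SPE. If the game has an $\epsilon$-SPE, then $M$ is feasible.*

*Proof.* Suppose that $y$ is a rational witness of feasibility, and put $x_q=V_q(y)$. Then $x_q\ge F_q(x_{q^1},x_{q^2})$ for all $q$, including $q_0$. So for each $q$ there is an admissible $F$ with $(x_q,x_{q^1},x_{q^2})\in P_F$. Fix such an $F$, and a periodic sequence of vertices of $P_F$ whose average is this point. Define a profile on $H$ as follows.

- As long as all words and declarations have been as prescribed, the writer encodes the configuration that is due, declares the chosen $F$, and follows the periodic sequence in the hub. Otherwise he ends his word at once, and retires whenever he can.
- The checker accuses iff he can make a justified accusation. He then produces a justifying pointer whenever this is still possible.
- Nobody escapes.

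This profile is finite-state. For the checker, use a memoryless winning strategy in the product with a parity automaton for $\mathsf{Just}$.

After any history, a referee cannot leave the current level by deviating alone. So the writer achieves his goal whatever he does, and the checker plays optimally.

If the prescription has been broken or an accusation has been made, or if the writer has retired, the agents $0,1,2$ get the maximal payoff $2$. Otherwise, let $q$ be due. The reader gets $x_q$ and has no moves. Agent $o+i$ gets $x_{q^i}-\epsilon$. By escaping he gets $x_{q^i}$ as the next reader, and then has no further moves. So the profile is an $\epsilon$-SPE of $H$. It gives agent $0$ the payoff $x_{q_0}=y\le1$, and Example 1 extends it to the whole game.

Conversely, let $\sigma$ be an $\epsilon$-SPE. Call a history *$q$-ready* if it ends at a start state, all earlier levels are correct, and $q$ is due. Every reachable $q$ has such a history. Let $x_q$ be the infimum, over the $q$-ready histories $h$, of the mean-payoff of the current reader in $\pi(\sigma,h)$. We claim that

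$$x_q\ge\min\big(2,\ F_q(x_{q^1},x_{q^2})\big).\tag{1}$$

Let $h$ be $q$-ready with reader $o$, and let $\pi=\pi(\sigma,h)$. If $\pi$ ends with an infinite word, an accusation or a retirement, then $\mathsf{mp}_o(\pi)=2$. Assume that it does not.

A writer who has the option to retire can secure his goal by doing so. So every referee who has this option on $\pi$ after $h$ must achieve his goal on $\pi$. This rules out infinitely many levels, since then both referees fail. It also rules out that $\pi$ ends in the hub of a later level, since then the writer of the penultimate level fails. Hence $\pi$ stays forever in the hub of the current level.

The checker therefore fails, so he had no justified accusation. By (∗∗), the level is correct. For $i=1,2$, agent $o+i$ could escape to a $q^i$-ready history in which he is the reader. Thus $\mathsf{mp}_{o+i}(\pi)+\epsilon\ge x_{q^i}$.

The running averages of the chosen vertices lie in $P_F$, where $F$ is the declared function. Since $F$ is continuous, monotone and admissible,

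$$\mathsf{mp}_o(\pi)\ge F\big(\mathsf{mp}_{o+1}(\pi)+\epsilon,\ \mathsf{mp}_{o+2}(\pi)+\epsilon\big)\ge F_q(x_{q^1},x_{q^2}).$$

This proves (1).

Put $y=x_{q_0}$. Every history that ends with leaving is $q_0$-ready with reader $0$, so $y\le1$ by Example 1. By (1) and the mode of $q_0$, we have $y\ge-1$. All values $V_q(y)$ are at most $2$. So (1) gives $x_q\ge V_q(y)$ for all $q$, by induction along the definition of $V_q$. Finally, (1) for $q_0$ gives $y\ge V_{q_0^1}(y)$. So $M$ is feasible. ∎

Lemma 3 and Proposition 4 show that both emptiness problems, and hence both existence problems, are N2ExpTime-hard. This completes the proof of Theorem 1.

## 4 Related Work

The model and the product construction of Section 3.1 are those of Gutierrez et al. [18]. Their work builds on results about Nash equilibria in concurrent games with mean-payoff objectives [25], and is related to work on ordered $\omega$-regular objectives [4]. For Nash equilibria, the punishment values come from independent zero-sum games. For subgame perfection they depend on one another, and our lower bound exploits this dependence.

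Subgame perfection for $\omega$-regular goals was studied by Ummels [24], and for LTL goals in [15, 19]. Brice, Raskin and van den Bogaard proved NP-completeness of constrained existence in turn-based parity games [7]. For turn-based mean-payoff games with arbitrary strategies, they proved decidability [6] and then NP-completeness [8]. Brice [5] surveys this line of work and extends it to weak subgame perfection. Bruyère, Grandmont, Meunier and Raskin [9] prove ExpTime-completeness for $\omega$-recognizable preferences. These have finitely many payoff values, and so do not include mean-payoffs.

Our upper bound owes much to [6, 8]. Proposition 1 adapts their requirements and abstract negotiation game to concurrent arenas. The underlying ideas go back to Abreu [1] and to Flesch and Predtetchinski [16]. The reduced negotiation game of [8] already uses short proposals with a repeated cycle, and [8] also bounds the requirements by linear programming. The description of outcomes by several flows is a form of a result in [11].

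Three features are new here. First, a proposal may give the punished agent a high mean-payoff while violating his goal, which calls for records and rising templates. Second, Prover may need memory. Lemma 1(c) replaces memoryless determinacy, using an argument that splits plays at one vertex in the style of [10, 17]. Third, in the finite-state case a cycle of weight zero cannot compensate for other costs, so different templates are needed.

For the lower bound, the encoding of exponential-space computations in LTL is classical [21, 26], and the game without an equilibrium is due to Solan and Vieille [23]. Systems of linear constraints with minimum and maximum are studied in [2, 13]. Our reduction realises a doubly exponentially large monotone system through the punishments of a game. The formula $\psi$ comes from the usual tableau construction [14].

## 5 Conclusion

We have determined the complexity of subgame perfection in concurrent games whose agents rank an LTL goal above a mean-payoff. The problem is N2ExpTime-complete, for exact and approximate equilibria, and with or without a finite-state restriction. It is in NP when the goals are parity conditions. The lower bound does not need any agent to have both kinds of objective. It is enough that qualitative and quantitative agents take part in the same game.

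Several questions remain. Our reduction uses five agents, and we do not know whether two suffice. It also relies on payoffs with doubly exponentially many digits. The gap problem, which asks to distinguish games with an $\epsilon$-SPE from games without an $(\epsilon+\eta)$-SPE for a given $\eta>0$, may therefore be easier. Finally, our algorithm covers one goal and one mean-payoff per agent. Longer lexicographic lists would require a replacement for Lemma 1.
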